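\documentclass[a4paper,USenglish]{llncs}

\usepackage[inline]{enumitem}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathcal{R}}
\newcommand{\var}{\mathit{var}}
\newcommand{\Inst}{\mathit{Inst}}
\newcommand{\tsem}[1]{[\![{#1}]\!]}
\newcommand{\ct}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\rform}[2]{{#1}\Rightarrow{#2}}
\newcommand{\rrule}[3]{{#1}\twoheadrightarrow{#2}\texttt{ if }{#3}}
\newcommand{\demModels}{\vDash^{\forall}}
\newcommand{\Axiom}{\ensuremath{[\mathsf{axiom}]}}
\newcommand{\Subs}{\ensuremath{[\mathsf{subs}]}}
\newcommand{\Der}{\ensuremath{[\mathsf{der}^\forall]}}
\newcommand{\Circ}{\ensuremath{[\mathsf{circ}]}}
\newcommand{\DVP}{\mathsf{DVP}}
\newcommand{\DSTEP}{\mathsf{DSTEP}}
\newcommand{\DCC}{\mathsf{DCC}}

\title{A Shortest-Counterexample Approach to Coinductive Reachability
  Proofs in Logically Constrained Term Rewriting Systems}
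\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof that the coinductive reachability calculus of
  Ciob\^ac\u{a} and Lucanu is sound and complete, and that guarded
  uses of its circularity rule are sound. Both soundness results come
  from following one shortest counterexample through the given proof
  trees, which are never transformed.
\end{abstract}

\section{Introduction}

We simplify the correctness proof of the calculus of Ciob\^ac\u{a} and
Lucanu~\cite{CL} for logically constrained term rewriting systems
(LCTRSs). Such a system consists of rules $\rrule{l}{r}{\phi}$, where
$\phi$ is a first-order constraint. The calculus derives formulas
\[\rform{\ct{t_l}{\phi_l}}{\ct{t_r}{\phi_r}},\]
which assert that every terminating computation from an instance of
the left-hand side visits a matching instance of the right-hand side.
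When such a formula is false, a finite path shows it.

\begin{example}\label{ex:run}
  Take one sort with constructors $0$ and $s$, write $n$ for $s^n(0)$,
  and let $\R_0=\{\rrule{s(y)}{y}{\top}\}$. The formula
  $\rform{\ct{x}{x=2\lor x=3}}{\ct{0}{\top}}$ holds. The formula
  \[F_0\triangleq\rform{\ct{x}{x=2\lor x=3}}{\ct{0}{\bot}},\]
  whose target is empty, is refuted by the path $2\leadsto1\leadsto0$.
\end{example}

The main theorem of~\cite{CL} (Theorem~2 there) says that a three-rule
system $\DSTEP$, read coinductively, is sound and complete. Its
companion, the Circularity Principle (Theorem~3 there), says that
goals may be used in their own proofs once a symbolic step has been
taken. We prove both, with shared variables, quantified constraints
and rewriting at any position. No result of~\cite{CL} is assumed.

The statements need some care, because a fully literal reading of the
printed rules makes them false. We use the reading on which the proofs
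in~\cite{CL} rely. Section~\ref{sec:reading} lists the points
concerned and gives a counterexample to the literal reading for each.

\paragraph{Contributions}
\begin{enumerate*}
\item We prove the Circularity Principle directly. A shortest path
  that refutes some node of the proof trees cannot refute a symbolic
  step, and this fact leads us to an unguarded circularity.
\item The argument also works for infinite trees, so the soundness of
  $\DSTEP$ is the special case in which no circularity is used. One
  argument thus replaces the two long ones of~\cite{CL}.
\item We attach a target set to each valuation. Shared variables then
  need only the observation that no rule changes this set.
\end{enumerate*}

\paragraph{Related Work}
The proofs in~\cite{CL} go in the opposite direction. Soundness of
$\DSTEP$ is shown first, by coinduction. This requires merging the
proof trees of all derivatives of a goal, by means of an auxiliary
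disjunction rule that has its own coinductive proof. Circularities are
then eliminated by strengthening constraints throughout a tree,
changing its right-hand sides, grafting trees into each other, and
passing to the limit of an infinite chain. We need none of these
constructions. Our Lemmas~\ref{lem:paths} and~\ref{lem:lift} are
variants of Proposition~1 and Theorem~1 of~\cite{CL}, and our
completeness proof keeps the case distinction made there.

Kojima and Nishida~\cite{KN} give an analogue of $\DSTEP$ for abstract
reduction systems and show that it derives exactly the valid
predicates. They set shared variables aside, and their step rule
requires the source to be disjoint from the target. They observe that
the circularity rule contains a cut, and they leave cut out of their
cyclic proofs. Rusu and Nowak~\cite{RN} study three other calculi over
abstract transition systems. In one of them every rule except the step
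rule is inductive, which corresponds to our progress condition; its
soundness proof combines induction with coinduction.

Arguing on the length of a terminating path is not our idea. It
underlies the soundness proofs for all-path reachability
logic~\cite{APRL} and, in the form of a shortest refuting sequence,
for the reachability logic of topmost rewrite theories~\cite{SSM}. It
is also the usual infinite descent behind cyclic
proofs~\cite{BLDO,BS}. Those results concern other calculi. What we
add is that, for the calculus of~\cite{CL}, one fixed path settles
both soundness statements, with no step-indexed validity and no
intermediate proof system.

\paragraph{Paper Structure}
Section~\ref{sec:reach} describes validity by finite paths, and
Section~\ref{sec:lctrs} carries this over to LCTRSs.
Section~\ref{sec:proving} states the rules and the two theorems.
Section~\ref{sec:reading} compares the rules with their printed form,
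and Section~\ref{sec:concl} concludes. The Appendix contains the
proofs.

\section{Reachability Properties: Finite Counterexamples}
\label{sec:reach}

Given a system $\mathsf{S}$ of inference rules, call a set $X$
\emph{backward closed} if each of its elements is the conclusion of a
rule instance with all premises in $X$. The greatest fixed point
$\nu\,\widehat{\mathsf{S}}$ is the largest backward closed set. By
unfolding, each of its elements has a finite or infinite proof tree.

Let $(M,\leadsto)$ be a transition system. For $P\subseteq M$, let
$\partial(P)$ be the set of successors of elements of $P$. The set $P$
is \emph{runnable} if it is nonempty and each of its elements has a
successor.

\begin{definition}[Demonic Validity~\cite{CL}]
  For $P,Q\subseteq M$, the predicate $\rform{P}{Q}$ is \emph{valid}
  if it belongs to $\nu\,\widehat{\DVP}$, where $\DVP$ has the rules
  \[
  \mathsf{Subsumption}~\dfrac{}{\rform{P}{Q}}~P\subseteq Q
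  \qquad
  \mathsf{Step}~\dfrac{\rform{\partial(P\setminus Q)}{Q}}{\rform{P}{Q}}
  ~P\setminus Q\text{ runnable}.
  \]
\end{definition}

From now on, a \emph{path} is a finite sequence
$\gamma_0\leadsto\cdots\leadsto\gamma_n$, with $n\ge0$, whose last
state has no successor. It \emph{avoids} $Q$ if no $\gamma_i$ lies in
$Q$. Its \emph{suffixes} are the paths
$\gamma_i\leadsto\cdots\leadsto\gamma_n$, and those with $i>0$ are
\emph{proper}.

\begin{lemma}\label{lem:paths}
  $\rform{P}{Q}$ is valid iff no path starts in $P$ and avoids $Q$.
\end{lemma}

\section{Logically Constrained Rewriting and Its Counterexamples}
\label{sec:lctrs}

As in~\cite{CL}, $\Sigma$ is an order-sorted signature modulo
builtins, and its model $M^\Sigma$ consists of the builtin values and
the constructor terms over them. We use one property of this model:
each element is a ground term that evaluates to itself.
\emph{Constraints} are first-order formulas with equality, interpreted
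in $M^\Sigma$. We write $\alpha\vDash\phi$ if the valuation $\alpha$
satisfies $\phi$, and $\var(\cdot)$ for the set of free variables. All
terms and contexts are well sorted.

\begin{definition}[LCTRS~\cite{CL}]
  An LCTRS $\R$ is a set of rules $\rrule{l}{r}{\phi}$. Its
  transitions are $\alpha(c[l])\leadsto\alpha(c[r])$, for each such
  rule, each context $c[\cdot]$ and each $\alpha\vDash\phi$.
\end{definition}

\begin{definition}[Reachability Formulas~\cite{CL}]
  A \emph{constrained term} $\ct{t}{\phi}$ denotes
  $\tsem{\ct{t}{\phi}}\triangleq\{\alpha(t)\mid\alpha\vDash\phi\}$. A
  \emph{reachability formula} is a pair $\rform{\varphi_l}{\varphi_r}$
  of constrained terms. It is \emph{valid}, written
  $\R\demModels\rform{\varphi_l}{\varphi_r}$, if
  $\rform{\tsem{\sigma(\varphi_l)}}{\tsem{\sigma(\varphi_r)}}$ is
  valid for all $\sigma:\var(\varphi_l)\cap\var(\varphi_r)\to M^\Sigma$.
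\end{definition}

We fix $\R$. For the formula $F$ under discussion we always write
\[
F=(\rform{\varphi_l}{\varphi_r}),\quad
\varphi_l=\ct{t_l}{\phi_l},\quad
\varphi_r=\ct{t_r}{\phi_r},\quad
V=\var(\varphi_l),
\]
and $\beta=_V\alpha$ means that $\beta$ and $\alpha$ agree on $V$.

\begin{definition}[Targets, Instances, Refutation]
  The \emph{target} of $F$ at a valuation $\alpha$ and the set of
  \emph{instances} of $F$ are
  \[
  Q_\alpha\triangleq\{\beta(t_r)\mid\beta\vDash\phi_r,\ \beta=_V\alpha\},
  \qquad
  \Inst(F)\triangleq\{(\alpha(t_l),Q_\alpha)\mid\alpha\vDash\phi_l\}.
  \]
  A path \emph{refutes} $F$ if, for some $\alpha\vDash\phi_l$, it
  starts at $\alpha(t_l)$ and avoids $Q_\alpha$. We call $\alpha$ a
  \emph{witness}.
\end{definition}

Whether a path refutes $F$ depends only on $\Inst(F)$. For an
assignment $\sigma$ to the shared variables, the set
$\tsem{\sigma(\varphi_l)}$ consists of the states $\alpha(t_l)$ where
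$\alpha\vDash\phi_l$ extends $\sigma$, and
$Q_\alpha=\tsem{\sigma(\varphi_r)}$ for every such $\alpha$. So
Lemma~\ref{lem:paths} gives:

\begin{corollary}\label{cor:valid}
  $\R\demModels F$ iff no path refutes $F$.
\end{corollary}

\section{Proving the Calculus Sound and Complete}
\label{sec:proving}

We recall the two proof systems of~\cite{CL} and state the results. A
variable is \emph{fresh} if it occurs on neither side of the current
goal $F$.

\subsection{Derivatives and Successors}

\begin{definition}[Derivatives~\cite{CL}]
  The set $\Delta_\R(\varphi_l)=\{\ct{t^j}{\phi^j}\mid j\in J\}$
  consists of those constrained terms
  \[\ct{c[r]}{\phi_l\land t_l=c[l]\land\phi}\]
  whose constraint is satisfiable. Here $\rrule{l}{r}{\phi}$ is a rule
  of $\R$ renamed with fresh variables, and $c[\cdot]$ is a context
  whose variables are fresh or in $V$.
\end{definition}

\begin{lemma}\label{lem:lift}
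  Let $\alpha\vDash\phi_l$. The successors of $\alpha(t_l)$ are
  exactly the states $\beta(t^j)$ with $j\in J$, $\beta\vDash\phi^j$
  and $\beta=_V\alpha$.
\end{lemma}

In~\cite{CL} the contexts are only said to be ``appropriate''. Any
smaller family of contexts that misses no rewrite step, in the sense
of Lemma~\ref{lem:lift}, can be used without changing the other
proofs.

\subsection{Soundness and Completeness of Symbolic Execution}

The system $\DSTEP(\R)$ is shown in Figure~\ref{fig:dstep}. It has an
implicit structural rule, which identifies formulas that have the same
set of instances.

\begin{figure}[t]
\begin{align*}
&\Axiom~\dfrac{}{\rform{\ct{t_l}{\bot}}{\varphi_r}}\\[1ex]
&\Subs~\dfrac{\rform{\ct{t_l}{\phi_l\land\neg\psi}}{\varphi_r}}
             {\rform{\ct{t_l}{\phi_l}}{\varphi_r}}
  \quad\phi_l\land\psi\text{ satisfiable}\\[1ex]
&\Der~\dfrac{\rform{\ct{t^j}{\phi^j}}{\varphi_r},\ j\in J}
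            {\rform{\ct{t_l}{\phi_l}}{\varphi_r}}
  \quad J\neq\emptyset\text{ and }
  \phi_l\rightarrow\textstyle\bigvee_{j\in J}\exists\widetilde y^j.\phi^j
  \text{ valid}
\end{align*}
\caption{The system $\DSTEP(\R)$, where
  $\psi\triangleq\exists\widetilde x.(t_l=t_r\land\phi_r)$,
  $\widetilde x\triangleq\var(\varphi_r)\setminus V$ and
  $\widetilde y^j\triangleq\var(t^j,\phi^j)\setminus V$.}
\label{fig:dstep}
\end{figure}

Three facts can be read off the rules.
\begin{enumerate}[label=(\alph*)]
\item Each premise keeps the right-hand side $\varphi_r$, and the
  variables of its left-hand side are those of $V$ and possibly fresh
  ones. The shared variables are therefore unchanged. So the target of
  a premise at any $\beta=_V\alpha$ is $Q_\alpha$.
\item By the definition of targets, $\alpha\vDash\psi$ iff
  $\alpha(t_l)\in Q_\alpha$. So \Subs{} applies iff some instance
  $(\gamma,Q)$ has $\gamma\in Q$, and it deletes exactly these
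  instances.
\item By Lemma~\ref{lem:lift}, \Der{} applies iff $\phi_l$ is
  satisfiable and $\alpha(t_l)$ has a successor for every
  $\alpha\vDash\phi_l$.
\end{enumerate}

\begin{theorem}[Soundness and Completeness]\label{th:main}
  For every LCTRS $\R$ and every reachability formula $F$,
  \[\R\demModels F\quad\text{iff}\quad F\in\nu\,\widehat{\DSTEP}(\R).\]
\end{theorem}

\subsection{Soundness of the Circularity Rule}

\begin{definition}[Circularities~\cite{CL}]
  For a set $G$ of reachability formulas, $\DCC(\R,G)$ extends
  $\DSTEP(\R)$ by the rule
  \[
  \Circ~\dfrac{\rform{\ct{t^c_r}{\phi_l\land\chi\land\phi^c_r}}{\varphi_r}
    \qquad\rform{\ct{t_l}{\phi_l\land\neg\chi}}{\varphi_r}}
    {\rform{\ct{t_l}{\phi_l}}{\varphi_r}},
  \]
  where $\rform{\ct{t^c_l}{\phi^c_l}}{\ct{t^c_r}{\phi^c_r}}$ is a
  member of $G$ renamed with fresh variables, and
  $\chi\triangleq\exists\var(t^c_l,\phi^c_l).(t_l=t^c_l\land\phi^c_l)$.
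\end{definition}

Since $\var(\phi_l\land\chi)=V$, fact~(a) holds for \Circ{} too. The
next lemma says what each rule does to a counterexample.

\begin{lemma}\label{lem:local}
  Let a path $\tau$ refute the conclusion of a rule instance of
  $\DCC(\R,G)$. Then the rule is not \Axiom, and:
  \begin{enumerate}
  \item for \Subs, $\tau$ refutes the premise;
  \item for \Der, a proper suffix of $\tau$ refutes a premise;
  \item for \Circ, a suffix of $\tau$ refutes a premise, or $\tau$
    refutes a member of $G$.
  \end{enumerate}
\end{lemma}

\begin{definition}[Guarded and Progressing Trees]
  A proof tree is \emph{guarded} if every \Circ{} node has a \Der{}
  node among its ancestors. It is \emph{progressing} if every infinite
  branch contains infinitely many \Der{} nodes.
\end{definition}

Every finite tree is progressing, so the next theorem covers the
finite guarded trees for which \Circ{} was introduced.

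\begin{theorem}[Circularity Principle]\label{th:circ}
  If every member of $G$ has a guarded, progressing proof tree under
  $\DCC(\R,G)$, then every member of $G$ is valid.
\end{theorem}

\section{Reading the Printed Rules}
\label{sec:reading}

Section~\ref{sec:proving} makes four conventions explicit. We say
where each comes from and why it is needed, using the signature and
the system $\R_0$ of Example~\ref{ex:run}. The proofs do not depend on
this section.

\paragraph{Subsumption.}
The side condition printed in~\cite{CL} only asks that $\psi$ be
satisfiable. However, the justification of the disjunction rule there
uses that \Subs{} cannot be applied twice in a row. This needs the
conjunct $\phi_l$, which is also present in the statement of the rule
in~\cite{KN}. Without it, an infinite branch of \Subs{} nodes proves
$\rform{\ct{x}{\top}}{\ct{1}{\top}}$, although the one-state path $0$
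refutes this formula. Our proof of Theorem~\ref{th:circ} does not use
the side condition, so that theorem holds for both versions.

\paragraph{Equivalence.}
The main text of~\cite{CL} calls two formulas equivalent if they are
valid in the same LCTRSs. Remark~2 in its appendix then assumes that
equivalence preserves the shared variables and the denotation of the
left-hand side, and its soundness proof uses this for each $\sigma$.
All such replacements preserve $\Inst$, so we allow them. The
unrestricted notion is unsound for $\DSTEP$, because it identifies the
premise of \Subs{} with its conclusion. It is unsound even for finite
guarded trees:

\begin{example}
  Let $\varphi\triangleq\ct{x}{x=1\lor x=2}$, and consider
  \[F_1\triangleq\rform{\varphi}{\ct{0}{\bot}},\qquad
    F_2\triangleq\rform{\varphi}{\ct{0}{x=1}}.\]
  These formulas are valid in the same LCTRSs. Indeed, a path refuting
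  $F_2$ refutes $F_1$. A path $\tau$ refuting $F_1$ but not $F_2$
  starts at $1$ and visits $0$. In that case
  $2=s(1)\leadsto^*s(0)=1$, and continuing with $\tau$ refutes $F_2$.

  Now take $\R_0$ and $G=\{F_0\}$. Applying \Der{} to $F_0$ gives
  three premises with empty targets and with sources $\{1,2\}$,
  $\{1,2\}$ and $\{2\}$. The last is closed by \Circ{} and \Axiom. The
  first two have the same instances as $F_1$; replace them by $F_2$.
  Then \Circ{} and \Axiom{} leave only the instance $(1,\{0\})$, which
  is closed by \Der, \Subs{} and \Axiom. This is a finite guarded
  proof of the invalid formula $F_0$.
\end{example}

\paragraph{Number of premises.}
The printed rule \Der{} lists $\Delta_\R(\varphi_l)$ as a finite set,
and the completeness proof in~\cite{CL} takes finiteness for granted.
We allow any index set $J$, with the disjunction read semantically.
When derivative sets are finite, this is the printed rule. In general
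they are not finite: for the single rule $\rrule{1}{0}{\top}$, the
valid goal $\rform{\ct{s(x)}{\top}}{\ct{0}{\top}}$ needs \Der{} with
one premise for each context $s^k(\cdot)$.

\paragraph{Infinite trees.}
Guardedness alone does not make an infinite $\DCC$ tree sound. Let $G$
consist of the invalid formula $\rform{\ct{1}{\top}}{\ct{0}{\bot}}$.
One \Der{} step leads to $\rform{\ct{0}{\top}}{\ct{0}{\bot}}$. Here
\Circ{} can be applied forever, since its first premise is an axiom
and its second premise has the same instances as its conclusion.

\section{Conclusion}
\label{sec:concl}

Soundness of symbolic execution and soundness of circularities are two
cases of one statement about a shortest counterexample. Completeness
holds because every valid goal is the conclusion of a rule with valid
premises. The proof of Theorem~\ref{th:circ} uses the rules only
through Lemma~\ref{lem:local}. It therefore also covers any added rule
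that passes each counterexample of its conclusion to some premise,
such as a case split on the constraint.

\appendix

\section{Proofs of the Lemmas}

\begin{proof}[of Lemma~\ref{lem:paths}]
\textit{Direct implication.} Suppose that some valid predicate
$\rform{P}{Q}$ has a path that starts in $P$ and avoids $Q$. Choose
the predicate and the path so that the path is shortest. Its first
state lies in $P\setminus Q$, so the predicate is justified by
$\mathsf{Step}$. Hence that state has a successor, and the path has a
second state. Dropping the first state gives a shorter path of the
same kind for the valid premise $\rform{\partial(P\setminus Q)}{Q}$, a
contradiction.

\textit{Reverse implication.} We show that the predicates with no such
path form a backward closed set. Let $\rform{P}{Q}$ be one of them. If
$P\subseteq Q$, use $\mathsf{Subsumption}$. Otherwise $P\setminus Q$
is runnable, since an element without successors would be a one-state
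path avoiding $Q$. So $\mathsf{Step}$ applies. Its premise is again in
the set, because a path from $\partial(P\setminus Q)$ avoiding $Q$
could be prefixed by a state of $P\setminus Q$.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:lift}]
If $\beta=_V\alpha$ satisfies $\phi_l\land t_l=c[l]\land\phi$, then
$\alpha(t_l)=\beta(c[l])\leadsto\beta(c[r])$.

Conversely, let $\alpha(t_l)=\alpha'(c[l])$ and $\gamma=\alpha'(c[r])$
for a rule $\rrule{l}{r}{\phi}$ and some $\alpha'\vDash\phi$.
Replacing the variables of $c$ by their values under $\alpha'$, we may
assume that $c$ is ground. We may then rename the rule so that its
variables are fresh. Let $\beta$ be $\alpha'$ on these variables and
$\alpha$ elsewhere. Then $\beta=_V\alpha$,
$\beta\vDash\phi_l\land t_l=c[l]\land\phi$ and $\beta(c[r])=\gamma$.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:local}]
Let $\tau=\gamma_0\leadsto\cdots\leadsto\gamma_n$ have witness
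$\alpha$. Since $\alpha\vDash\phi_l$, the rule is not \Axiom. Every
suffix of $\tau$ avoids $Q_\alpha$. So, by~(a), the suffix from
$\gamma_i$ refutes a premise $\rform{\ct{t}{\phi}}{\varphi_r}$ as soon
as some $\beta=_V\alpha$ satisfies $\phi$ and has $\beta(t)=\gamma_i$.
\begin{enumerate}
\item \Subs. As $\gamma_0\notin Q_\alpha$, we have
  $\alpha\vDash\neg\psi$ by~(b). Take $\beta=\alpha$ and $i=0$.
\item \Der. By~(c), $\gamma_0$ has a successor, so $n\ge1$.
  Lemma~\ref{lem:lift} supplies a premise and a valuation $\beta$ for
  $i=1$.
\item \Circ. If $\alpha\vDash\neg\chi$, take the second premise,
  $\beta=\alpha$ and $i=0$. Otherwise $\gamma_0=\alpha'(t^c_l)$ for
  some $\alpha'\vDash\phi^c_l$. If $\tau$ does not refute the member
  of $G$ that is used, it meets the target of that formula at
  $\alpha'$. So $\gamma_i=\beta(t^c_r)$ for some $i$ and some
  $\beta\vDash\phi^c_r$. The variables of $t^c_r$ and $\phi^c_r$ are
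  fresh, so we may take $\beta=_V\alpha$. Then
  $\beta\vDash\phi_l\land\chi\land\phi^c_r$, as the first premise
  requires.\qed
\end{enumerate}
\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[of Theorem~\ref{th:circ}]
Fix a guarded, progressing tree for each member of $G$, and suppose
that some member is invalid. By Corollary~\ref{cor:valid}, some path
refutes a node of these trees. Let $\tau$ be a shortest such path, and
call a node \emph{bad} if $\tau$ refutes it. No proper suffix of
$\tau$ refutes a node, so Lemma~\ref{lem:local} gives:
\begin{enumerate}[label=(\roman*)]
\item no \Der{} node is bad;
\item if a bad node has no bad child, then it is a \Circ{} node and
  $\tau$ refutes a member of $G$.
\end{enumerate}
Start at any bad node and move to a bad child for as long as there is
one. This walk is finite, by~(i) and progress. By~(ii), it ends at a
\Circ{} node, and the root of one of the trees is bad. Now start the
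walk at that root. It ends at a \Circ{} node all of whose ancestors
are bad. By~(i), none of them is a \Der{} node, which contradicts
guardedness.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
\textit{Soundness.} Take a proof tree of $F$ under $\DSTEP(\R)$.
By~(b), the child of a \Subs{} node is not a \Subs{} node, so the tree
is progressing. It has no \Circ{} nodes, so it is guarded. Apply
Theorem~\ref{th:circ} with $G=\{F\}$.

\textit{Completeness.} By Corollary~\ref{cor:valid}, it suffices to
show that the formulas refuted by no path form a backward closed set.
Let $F$ be such a formula.
\begin{enumerate}
\item If $\phi_l$ is unsatisfiable, then $F$ has no instances and
  \Axiom{} applies.
\item If \Subs{} applies, its premise has only instances of $F$,
  by~(b). So no path refutes the premise.
\item Otherwise $\phi_l$ is satisfiable and, by~(b),
  $\alpha(t_l)\notin Q_\alpha$ for every $\alpha\vDash\phi_l$. Each
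  such $\alpha(t_l)$ has a successor, or else it would be a one-state
  path refuting $F$. So \Der{} applies, by~(c). Suppose that a path
  $\tau$ refutes the $j$-th premise with witness $\beta$. Then
  $\beta\vDash\phi_l$, and $\beta(t_l)\leadsto\beta(t^j)$ by
  Lemma~\ref{lem:lift}. Moreover, $\tau$ avoids $Q_\beta$ by~(a), and
  $\beta(t_l)\notin Q_\beta$. Prefixing $\tau$ with $\beta(t_l)$
  therefore gives a path that refutes $F$, a contradiction.\qed
\end{enumerate}
\end{proof}

\end{document}
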